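\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ladder}{\textsc{Ladder}}
\newcommand{\reweigh}{\textsc{Reweigh}}
\newcommand{\full}{\textsf{full}}
\newcommand{\open}{\textsf{open}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Non-monotone Submodular Maximization in Any Number of Rounds:\\ The Optimal Tradeoff between Adaptivity and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a non-monotone submodular function can be maximized under a cardinality constraint when only $r$ adaptive rounds are available. Our main result determines the best approximation factor, up to an absolute constant, for every ground set size $n$, cardinality $k$, number of rounds $r$, and query budget that is at least a fixed polynomial in $n$. With polynomially many queries and the worst $k$, this factor is
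$$\Theta\Big(1+\tfrac{1}{\sqrt r}\,(n/\log n)^{1/(2r+2)}\Big).$$
The lower bound holds for monotone functions, so non-monotonicity costs only a constant factor at every level of adaptivity. The result also shows that $O(\sqrt k)$ rounds give a constant approximation however large $n$ is, and that this is optimal. Finally, we obtain the optimal exponent $1/(2r+2)$ under every matroid constraint.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cuts, diversity measures and summarization objectives are submodular, and many of them are not monotone~\cite{MBK16}. Selecting $k$ elements that maximize such a function is a basic task in machine learning. For sequential algorithms with polynomially many queries, a $0.401$ fraction of the optimum is achievable~\cite{BF24}, and more than $8/17$ is not~\cite{FK26}.

On large instances the scarce resource is often \emph{adaptivity}, the number of batches of function evaluations that must be executed one after another. Balkanski and Singer~\cite{BS18} introduced this measure for submodular maximization and gave a constant approximation for monotone functions in $O(\log n)$ rounds. The ratio was soon raised to $1-1/e-\epsilon$~\cite{BRS19a,EN19,CQ19}. For non-monotone functions, Balkanski, Breuer and Singer~\cite{BBS18} obtained $1/2e-\epsilon$ in $O(\log^2 n)$ rounds. Later work reduced the number of rounds and raised the ratio to $1/e-\epsilon$~\cite{FMZ19,ENV19,EN20,CCK25}, and studied the dependence on $\epsilon$~\cite{LLV20}.

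These algorithms take as many rounds as they need. When a round is a batch of experiments or a pass over a cluster, the number of rounds is instead fixed in advance, and may be two or three. Much less is known in this setting. Balkanski and Singer~\cite{BS18} proved that $r$ rounds must lose a factor $n^{1/(2r+2)}/O(r\log^2 n)$. For one round and monotone functions, the algorithm for optimization from samples in~\cite{BRS17} matches this bound up to logarithmic factors. We know of no published algorithm that matches its exponent for any fixed $r\ge 2$.
\begin{center}
\emph{What is the best approximation that $r$ rounds of queries can guarantee?}
\end{center}

\paragraph{Main result.} We answer this question for all parameters at once. An algorithm has \emph{approximation factor} $\alpha\ge1$ if its output $S$ satisfies $|S|\le k$ and $\E[f(S)]\ge\OPT/\alpha$. For $n\ge2$, $1\le k\le n$, $r\ge1$ and $Q\ge n$, define
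\begin{equation}\label{eq:A}
A(n,k,r,Q):=\min\Big\{a\ge1\ :\ a^{2r+1}\cdot r^{r}\cdot Q^{\,ar^2/k}\ \ge\ n/k\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $n,k,r$ and all $Q\ge n^c$. The best approximation factor of a randomized $r$-adaptive algorithm that makes at most $Q$ queries, for maximizing a non-negative submodular function under cardinality constraint $k$, is $\Theta(A(n,k,r,Q))$. The hidden constants are absolute, and the lower bound holds for monotone functions.
\end{theorem}

Two special cases have closed forms, which we derive in Appendix~\ref{sec:app}.

\begin{corollary}\label{cor:worst}
For the worst $k$, the best factor in $r$ rounds is $\Theta\big(1+(n/\log Q)^{1/(2r+2)}/\sqrt r\,\big)$.
\end{corollary}

With polynomially many queries, one round therefore gives $\Theta((n/\log n)^{1/4})$, two rounds give $\Theta((n/\log n)^{1/6})$, and three give $\Theta((n/\log n)^{1/8})$. The other end of the curve has a sharp threshold. For fixed $\epsilon>0$ and large $n$, the factor is constant with $(1+\epsilon)\ln n/\ln\ln n$ rounds, and is $(\log n)^{\Omega(\epsilon)}$ with $(1-\epsilon)\ln n/\ln\ln n$ rounds.

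\begin{corollary}\label{cor:const}
Let $\Lambda=\ln(n/k)$. For every sufficiently large constant $\alpha$, the number of rounds needed for factor $\alpha$ is
$$\Theta\Big(1+\min\Big\{\frac{\Lambda}{\log(2+\Lambda)},\ \sqrt{\frac{k\Lambda}{\log Q}}\Big\}\Big).$$
\end{corollary}

In particular, the $k$ rounds of the greedy algorithm can always be replaced by $O(\sqrt k)$ rounds, and this is tight for polynomial $Q$ when $n\ge 2^k$.

The exponent is not special to cardinality constraints. Theorem~\ref{thm:poly} gives factor $O(n^{1/(2r+2)}/\sqrt r+\log(r+1))$ for every matroid, and for the multilinear relaxation over down-closed polytopes. Our constants are large and we have not optimized them. In the range where a constant factor is possible, our results do not identify the best constant.

\paragraph{Technical overview.} The following idealized count explains~\eqref{eq:A}. Suppose we aim for factor $a$. We can condition on a random set of $ka$ candidates, because if that set is valuable then so is a $1/a$ fraction of it. Call an element a survivor if its marginal contribution is still about $\OPT/k$. If the random set contains $k/(ar)$ survivors in every round, these survivors add up to a good solution. Otherwise the survivors are a $1/(a^2r)$ fraction of the candidates. Taking the best of $Q$ random sets makes this fraction smaller by a further factor $Q^{ar/k}$. Once $ka$ candidates remain, we can sample from them without any query. This suggests $n/(ka)=(a^2rQ^{ar/k})^r$, which is~\eqref{eq:A}.

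There are two obstacles to turning this count into an algorithm. First, a filter this aggressive may discard a constant fraction of the optimum in each round. We therefore keep a \emph{weight} on each element and test it at many scales. An element that fails $j$ tests loses only a factor $2^j$, and we prove that a typical optimal element fails $O(r)$ tests in total. Second, no round can be wasted, since losing one round changes the exponent. Each round must both add to the solution and concentrate the weights. There is also no spare round for estimating $\OPT$ or for comparing candidate solutions.

Several ingredients come from earlier work. Filtering against a random set is from~\cite{BS18,BBS18}, and testing all prefixes of a random sequence is from~\cite{BRS19b}. Thresholding the gradient of the multilinear extension follows~\cite{CQ19,ENV19}, and replacing deletion by reweighting is in the spirit of Clarkson~\cite{Cla95}. The hard instance is a sharpened version of the layered construction in~\cite{BS18}.

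\paragraph{Paper organization.} Sections~\ref{sec:ladder} and~\ref{sec:reweigh} give the algorithm and its analysis. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:poly} treats general constraints.

\paragraph{Preliminaries.} Let $f:2^N\to\mathbb{R}_+$ be submodular, with $|N|=n$. For $u\in\mathbb{R}_+^N$ we write $u(X)=\sum_{e\in X}u(e)$ and call $|u|=u(N)$ the \emph{mass} of $u$. Inequalities between vectors, and the maximum $\vee$, are coordinatewise. The multilinear extension is $F(u)=\E[f(R)]$, where $R$ contains each $e$ independently with probability $u(e)$. Its derivative $\partial_eF(u)=\E[f(R\cup e)-f(R\setminus e)]$ does not depend on $u(e)$ and is non-increasing in $u$.

The following facts are standard. Part (b) is the sampling lemma of~\cite{FMV11,BFNS14}, and part (c) is pipage rounding~\cite{Von13}. Short proofs are in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:facts}
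Let $0\le u\le w\le1$ and $\theta\in(0,1]$.
\begin{enumerate}
\item[(a)] $F$ is concave along non-negative directions, and $F(\theta w)\ge\theta F(w)$. If $d\ge0$ and $w+d\le1$, then $F(u+d)-F(u)\ge F(w+d)-F(w)$.
\item[(b)] If $w-u\le\theta(1-u)$, then $F(w)\ge(1-\theta)F(u)$. In particular, if $w\le1/8$, then $F(w)\ge\frac78F(u)$, and $F(w\vee\one_D)\ge\frac78f(D)$ for every set $D$.
\item[(c)] If $|u|\le k$, one can sample, without queries, a set $S$ with $|S|\le k$ and $\E[f(S)]\ge F(u)$.
\end{enumerate}
\end{lemma}

Fix an optimal solution $O$, of value $\OPT$, and order its elements. Let $O_{<o}$ be the elements preceding $o$, and let $\omega(o)=f(O_{<o}\cup o)-f(O_{<o})$. Optimality and submodularity give $\omega(o)\ge f(O)-f(O\setminus o)\ge0$. Moreover $\omega(O)=\OPT-f(\emptyset)$, and $f(D)\ge\omega(D)$ for all $D\subseteq O$.

\begin{lemma}\label{lem:weights}
Let $D\subseteq O$ and $0\le w\le1/8$.
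\begin{enumerate}
\item[(a)] If $w\ge h\one_D$ for some $h>0$, then $h\,\omega(D)\le2F(w)$.
\item[(b)] $\frac78\omega(D)\le F(w\vee\one_D)\le F(w)+\sum_{o\in D}\max\{0,\partial_oF(w)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:facts}, $F(w)\ge\frac78F(h\one_D)\ge\frac78hf(D)$, which gives (a). The first inequality in (b) is Lemma~\ref{lem:facts}(b). For the second, raise the coordinates in $D$ to $1$ one at a time.
\end{proof}

Let $M=\max\{f(S):|S|\le1\}$, so that $M\le\OPT$. By subadditivity all values of $f$ lie in $[0,nM]$. We assume $M>0$, since otherwise $f$ is zero.

\paragraph{Adaptivity.} An algorithm is $r$-adaptive if it makes its queries in $r$ rounds, and the queries of each round depend only on its random bits and the answers from earlier rounds. The output need not be one of the queried sets. The constraint is known to the algorithm, and only queries to $f$ are counted.

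\section{The \ladder\ Algorithm}\label{sec:ladder}

\ladder\ has a parameter $q\ge n$ that controls its number of queries. In this section and the next,
$$A=A(n,k,r,q)\qquad\text{and}\qquad a=\lceil8A\rceil .$$
Note that $A\le n$ and $8\le a\le9A$. We may assume $r\le n$, because $A=1$ already for $r=n$.

The algorithm runs a subroutine \reweigh$(\tau)$ in parallel for a geometric sequence of thresholds $\tau$. Each run returns a vector in $[0,1]^N$ of mass at most $k$, together with a flag, \full\ or \open. The flags alone decide which vector is rounded, so no round is spent on comparing solutions.

\begin{algorithm}[H]
\caption{\ladder$(k,r,q)$}
\begin{algorithmic}
\STATE $\tau_i\leftarrow2^iM/(200k)$ for $i=0,\dots,I$, where $I=\lceil\log_2(400k)\rceil$
\STATE run \reweigh$(\tau_i)$ for all $i$ in parallel, and let $u_i$ be the vector it returns
\STATE $i\leftarrow$ the smallest index whose run is \open\ (if there is none, \textbf{return} $\emptyset$)
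\STATE $u\leftarrow u_i$ or $u_{\max\{i-1,0\}}$, with probability $1/2$ each
\RETURN the rounding of $u$ given by Lemma~\ref{lem:facts}(c)
\end{algorithmic}
\end{algorithm}

The first-round queries of \reweigh\ do not depend on $\tau$. We can therefore query the sets of size at most one, and so compute $M$, during that same round. The next lemma reduces the analysis of \ladder\ to three properties of the subroutine.

\begin{lemma}\label{lem:reduce}
Suppose that, with probability at least $1/2$, all runs satisfy the following, where $u$ is the returned vector.
\begin{enumerate}
\item[(P1)] If the run is \full, then $F(u)\ge\tau k/(64a)$.
\item[(P2)] If $\tau>M$, then the run is \open.
\item[(P3)] If the run is \open\ and $\tau\le\OPT/(200k)$, then $\E[F(u)]\ge\OPT/(25600a)$, where the expectation is over the final random choice of the run.
\end{enumerate}
Then \ladder\ has approximation factor at most $10^6A$.
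\end{lemma}
\begin{proof}
Condition on the three properties. Since $\tau_I>M$, the index $i$ exists. If $\tau_i\le\OPT/(200k)$, then (P3) applies to $u_i$. Otherwise $i\ge1$, because $M\le\OPT$. In that case run $i-1$ is \full\ and $\tau_{i-1}>\OPT/(400k)$, so (P1) gives $F(u_{i-1})\ge\OPT/(25600a)$. As $f$ is non-negative, the expected value of the output is at least $\OPT/(4\cdot25600a)\ge\OPT/(10^6A)$.
\end{proof}

\section{The \reweigh\ Subroutine}\label{sec:reweigh}

\reweigh\ maintains a fractional solution $y_t$ and a vector of weights $p_t$. Its parameters are
$$\kappa=1/32,\qquad\ell=ka,\qquad J=\lceil\log_2(ar)\rceil,\qquad m=\lceil2q\ln(4r\ell(I+1))\rceil .$$
To \emph{test} a point $w$ is to estimate every $\partial_eF(w)$ from fresh samples. An element $e$ \emph{passes} the test if $w(e)<\kappa$ and its estimate is at least $2\tau$. We write $X(w)$ for the set of elements that pass. A test is \emph{accurate} if all its estimates are within $\tau$ of the truth. In an accurate test,
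\begin{equation}\label{eq:test}
e\in X(w)\ \Rightarrow\ \partial_eF(w)\ge\tau,\qquad\qquad e\notin X(w)\ \Rightarrow\ w(e)\ge\kappa\ \text{ or }\ \partial_eF(w)<3\tau .
\end{equation}

\begin{algorithm}[H]
\caption{\reweigh$(\tau)$}
\begin{algorithmic}
\STATE $y_1\leftarrow0$, and $p_1(e)\leftarrow\min\{\kappa/2,\ \ell/n\}$ for all $e\in N$
\FOR{$t=1$ to $r$}
\STATE \emph{Scales.} Test $y_t+2^{-j}p_t$ for $j=0,\dots,J$. Let $T_t(e)$ be the largest $2^{-j}$ whose test $e$ passes, or $0$ if there is none. Set $z_t(e)\leftarrow T_t(e)\,p_t(e)$.
\STATE \emph{Sequences.} Draw $m$ sequences of length $\ell$. Each entry is independently $e$ with probability $p_t(e)/\ell$, and blank with the remaining probability. For each prefix, including the empty one, test $y_t+\kappa\one_W$, where $W$ is the set of elements in the prefix. An entry is \emph{good} if it passes the test of the prefix just before it.
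\STATE $G_t\leftarrow$ the good entries of a sequence that has the most good entries
\STATE $w_t\leftarrow$ a tested prefix point minimizing $p_t(X(w))$, and $X_t\leftarrow X(w_t)$
\IF{$\sum_{i\le t}(|z_i|+|G_i|)\ge k/a$}
\RETURN \full, with whichever of $\sum_{i\le t}z_i$ and $\kappa\sum_{i\le t}\one_{G_i}$ has larger mass, scaled to mass $k/(64a)$
\ENDIF
\STATE $s_t\leftarrow2(|z_t|+|G_t|)+k/(ar)$
\STATE $y_{t+1}\leftarrow y_t+z_t+\kappa\one_{G_t}+(s_t/k)\,p_t$
\STATE $p_{t+1}(e)\leftarrow\min\Big\{\dfrac\kappa2,\ \ p_t(e)\cdot\max\Big\{\dfrac{\ell\,T_t(e)}{s_t},\ \dfrac{\ell\,\one_{X_t}(e)}{2p_t(X_t)}\Big\}\Big\}$ for all $e\in N$
\ENDFOR
\RETURN \open, with one of $y_{r+1}/4$, \ $p_{r+1}/a$, \ $w_t/a$, each with probability $1/3$, where $t$ is uniform in $\{1,\dots,r\}$
\end{algorithmic}
\end{algorithm}

If $p_t(X_t)=0$, the second term in the maximum is read as $0$. An element that has already occurred in a prefix fails the test of that prefix, so the good entries of a sequence are distinct. We first check that the procedure is well defined.

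\begin{lemma}\label{lem:inv}
Throughout a run, $\sum_ts_t\le3k/a$, $|p_t|\le\ell$, $|y_t|\le4k$, and every $y_t$ and every tested point is at most $1/8$. The returned vector lies in $[0,1]^N$ and has mass at most $k$.
\end{lemma}
\begin{proof}
The number $s_t$ is defined only if the run has not stopped, which gives the first bound. The two terms in the update of $p$ contribute mass at most $\ell|z_t|/s_t\le\ell/2$ and $\ell/2$, so $|p_{t+1}|\le\ell$. It follows that $|y_t|\le k/a+(3/a)\ell\le4k$.

The term $z_t+\kappa\one_{G_t}$ is at most $3\kappa/2$, and it is positive at $e$ only if $y_t(e)<\kappa$. These terms therefore add at most $5\kappa/2$ to any coordinate of $y$. The terms $(s_t/k)p_t$ add at most $(3/a)(\kappa/2)\le\kappa/2$. Hence $y_t\le3\kappa$, and tested points are at most $4\kappa=1/8$.

In an \open\ run, $|w_t|\le4k+\kappa\ell\le\ell$, so all three candidate vectors have mass at most $k$. In a \full\ run, the two sums are at most $y_t+\kappa\le1/8$. One of them has mass at least $\kappa k/(2a)=k/(64a)$, so the scaling factor is at most $1$.
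\end{proof}

\subsection{The approximation}

The sequences step is responsible for the dependence on $q$. Because it samples many sequences, it observes events of probability about $1/q$.

\begin{lemma}\label{lem:rare}
Fix a round of a run and condition on the earlier rounds. With probability at least $1-1/(4r(I+1))$, either $|G_t|=\ell$ or
\begin{equation}\label{eq:rare}
p_t(X_t)\le(|G_t|+1)\,q^{-1/(|G_t|+1)} .
\end{equation}
\end{lemma}
\begin{proof}
Fix $s\in\{1,\dots,\ell\}$ and let $h=(s/\ell)q^{-1/s}$. Call a sequence \emph{$s$-useful} if it has at least $s$ good entries, or if one of its prefix points $w$ has $p_t(X(w))<h\ell$.

Reveal the tests and entries of one sequence in order. Given the current prefix point $w$ and its test, the next entry is good with probability $p_t(X(w))/\ell$. We can therefore couple the sequence with independent Bernoulli$(h)$ variables $\xi_1,\dots,\xi_\ell$ so that entry $i$ is good whenever $\xi_i=1$ and the preceding prefix point has $p_t(X(w))\ge h\ell$. If $\sum_i\xi_i\ge s$, the sequence is $s$-useful.

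Write each $\xi_i$ as a product of independent Bernoulli$(s/\ell)$ and Bernoulli$(q^{-1/s})$ variables. A binomial variable with integer mean has that mean as its median~\cite{KB80}. So with probability at least $1/2$, at least $s$ of the first factors equal $1$. The second factors at the first $s$ such positions all equal $1$ with probability $1/q$. Thus a sequence is $s$-useful with probability at least $1/(2q)$.

Except with probability $\ell e^{-m/(2q)}\le1/(4r(I+1))$, every $s$ has an $s$-useful sequence. If $|G_t|<\ell$, take $s=|G_t|+1$. No sequence has $s$ good entries, so some prefix point has $p_t(X(w))<sq^{-1/s}$.
\end{proof}

Let $\mathcal E$ be the event that, in all rounds of all runs, every test is accurate and the conclusion of Lemma~\ref{lem:rare} holds. Section~\ref{sec:adapt} shows that $\Pr[\mathcal E]\ge1/2$. For the rest of this subsection we assume $\mathcal E$.

\begin{lemma}\label{lem:full}
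Properties (P1) and (P2) hold.
\end{lemma}
\begin{proof}
Move from $y_t$ to $y_t+z_t$ one coordinate at a time, in increasing order of $T_t(e)$. While $e$ is raised, the current point is at most $y_t+T_t(e)p_t$, where $e$ passed its test. By~\eqref{eq:test}, $F(y_t+z_t)-F(y_t)\ge\tau|z_t|$. In the same way, adding the elements of $G_t$ in their sequence order gives $F(y_t+\kappa\one_{G_t})-F(y_t)\ge\tau\kappa|G_t|$.

Both $\sum_{i<t}z_i$ and $\kappa\sum_{i<t}\one_{G_i}$ are at most $y_t$. By Lemma~\ref{lem:facts}(a) and telescoping, each of the two sums $u$ in the stopping step satisfies $F(u)\ge\tau|u|$. Scaling down preserves this inequality, which proves (P1).

If $\tau>M$, no element passes any test, since $\partial_eF\le M$. The run is then \open.
\end{proof}

Property (P3) is the main part of the analysis. Throughout, $\delta=1/2000$.

\begin{lemma}[Main lemma]\label{lem:main}
If the run is \open\ and $\tau\le\OPT/(200k)$, then
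$$\max\Big\{a\,F(y_{r+1}),\ \ \frac1r\sum_{t=1}^rF(w_t),\ \ F(p_{r+1})\Big\}\ \ge\ \delta\cdot\OPT .$$
\end{lemma}

To prove it, scale $f$ so that $\OPT=1$, write $y=y_{r+1}$, and assume that the first two quantities are small:
\begin{equation}\label{eq:small}
F(y)<\delta/a\qquad\text{and}\qquad\textstyle\sum_tF(w_t)<\delta r .
\end{equation}
By Lemma~\ref{lem:facts}(b), $F(u)\le2\delta/a$ for every $u\le y$. In Section~\ref{sec:fail} we show that a constant fraction of the optimum fails few tests. In Section~\ref{sec:grow} we show that these elements reach the maximum weight $\kappa/2$.

\subsubsection{Optimal elements fail few tests}\label{sec:fail}

We first set aside the optimal elements that are light or that are damaged by the final solution $y$. Doing this once for the whole run avoids a loss in every round.

\begin{lemma}\label{lem:core}
There is a set $O'\subseteq O$ with $\omega(O')\ge1/2$ such that, for all $o\in O'$, $D\subseteq O'$ and $u\le y$,
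$$\omega(o)\ge24\tau,\qquad y(o)<\kappa/2,\qquad\partial_oF(u)\ge\omega(o)/2,\qquad F(u\vee\one_D)-F(u)\ge\omega(D)/2 .$$
\end{lemma}
\begin{proof}
Let $c(o)=(1-y(o))\,\partial_oF(y\vee\one_{O_{<o}})$. Then $c(o)\le\omega(o)$, and
$$\textstyle\sum_{o\in O}c(o)=F(y\vee\one_O)-F(y)\ge7/8-\delta .$$
Hence $\sum_o(\omega(o)-c(o))\le1/8+\delta$, and the elements with $c(o)<\omega(o)/2$ have total weight at most $1/4+2\delta$. The elements with $\omega(o)<24\tau$ have weight at most $24\tau k\le0.12$. By Lemma~\ref{lem:weights}(a), the elements with $y(o)\ge\kappa/2$ have weight at most $128\delta$.

Let $O'$ consist of the remaining elements. Since $\omega(O)=1-f(\emptyset)\ge1-2\delta$, we get $\omega(O')\ge0.63-132\delta\ge1/2$.

For $o\in O'$, the derivative $\partial_oF$ is at least $c(o)/(1-y(o))>0$ at every point below $y\vee\one_{O_{<o}}$. This gives the third inequality. For the fourth, raise the coordinates in $D$ to $1$ in the order of $O$. Raising $o$ gains at least $c(o)\ge\omega(o)/2$.
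\end{proof}

By~\eqref{eq:test}, every $o\in O'$ passes every test at a point $u\le y$. Let $\phi_t(o)$ be the number of scales $j$ at which $o$ fails in round $t$, plus one if $o\notin X_t$. Let $\phi(o)=\sum_t\phi_t(o)$.

\begin{lemma}\label{lem:fail}
$\sum_{o\in O'}\omega(o)\,\phi(o)\le98\,\delta r$.
\end{lemma}
\begin{proof}
\emph{Failures at the scales.} Fix $t$ and $j$. Let $w=y_t+2^{-j}p_t$, and let $D=D_{t,j}$ be the set of elements of $O'$ that fail at $w$. If $2^{-j}<1/(ar)$, then $w\le y_{t+1}\le y$, because $s_t/k\ge1/(ar)$. In that case $D$ is empty, so assume $2^{-j}\ge1/(ar)$.

Each $o\in D$ has $w(o)<\kappa$, and so $\partial_oF(w)<3\tau\le\omega(o)/8$ by~\eqref{eq:test}. Let $\theta=2^{-j}/32$. Using Lemma~\ref{lem:weights}(b), Lemma~\ref{lem:facts}(b) and Lemma~\ref{lem:core}, in this order,
$$F(w)+\frac{\omega(D)}8\ \ge\ F(w\vee\one_D)\ \ge\ (1-\theta)F(y_t\vee\one_D)\ \ge\ (1-\theta)\Big(F(y_t)+\frac{\omega(D)}2\Big).$$
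Therefore $\omega(D)/4\le F(w)-F(y_t)+2^{-j}F(y_t)$. Define
$$\Delta_t=\max\big\{0,\ F\big(y_t+p_t/(ar)\big)-F(y_t)\big\}.$$
Concavity along $p_t$ gives $F(w)-F(y_t)\le2^{-j}ar\,\Delta_t$, and so
\begin{equation}\label{eq:D}
\omega(D_{t,j})\le4\cdot2^{-j}\big(ar\,\Delta_t+F(y_t)\big).
\end{equation}
Let $y^+$ be the sum of $p_t/(ar)$ over the rounds with $\Delta_t>0$. The part of this sum before round $t$ is at most $y_t$, and $y^+\le y$. By Lemma~\ref{lem:facts}(a), $\sum_t\Delta_t\le F(y^+)\le2\delta/a$. Summing~\eqref{eq:D} over $t$ gives at most $16\delta r\,2^{-j}$. Summing over $j$ gives at most $32\delta r$.

\emph{Failures at the points $w_t$.} By~\eqref{eq:test}, an element $o\in O'\setminus X_t$ has $w_t(o)\ge\kappa$ or $\partial_oF(w_t)<\omega(o)/8$. By Lemma~\ref{lem:weights}(a), the elements of the first kind have weight at most $64F(w_t)$. By Lemma~\ref{lem:weights}(b), those of the second kind have weight at most $\frac43F(w_t)$. By~\eqref{eq:small}, the total over all rounds is at most $66\delta r$.
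\end{proof}

\subsubsection{Elements that fail few tests reach the maximum weight}\label{sec:grow}

\begin{lemma}\label{lem:grow}
If $o\in O'$ and $\phi(o)\le r/4$, then $p_{r+1}(o)=\kappa/2$.
\end{lemma}
\begin{proof}
We first show that $p_t(o)$ never decreases. The number $s_t/k$ lies in $[2^{-J},1]$, so some $j\le J$ satisfies $s_t/(2k)\le2^{-j}\le s_t/k$. The point $y_t+2^{-j}p_t$ is at most $y_{t+1}\le y$, so $o$ passes its test. Hence $T_t(o)\ge s_t/(2k)\ge s_t/\ell$, and the multiplier of $p_t(o)$ is at least $1$.

Suppose now that $p_{r+1}(o)<\kappa/2$. Then the cap is never active for $o$. In particular $p_t(o)\ge p_1(o)=\ell/n$ for all $t$. The first scale at which $o$ passes in round $t$ has index at most $\phi_t(o)$, so $T_t(o)\ge2^{-\phi_t(o)}$.

Let $H=\{t:o\in X_t\}$, so that $|H|\ge3r/4$, and consider $t\in H$. The run is \open, so $|G_t|<\ell$ and~\eqref{eq:rare} applies. If $G_t$ were empty, we would have $p_t(X_t)\le1/q\le1/n<p_t(o)$, which is impossible. Thus $|G_t|+1\le2|G_t|\le s_t$. Since $sq^{-1/s}$ is increasing in $s$, we get $p_t(X_t)\le s_tq^{-1/s_t}$.

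In every round, therefore,
$$\frac{p_{t+1}(o)}{p_t(o)}\ \ge\ \frac{\ell}{2s_t}\cdot2^{-\phi_t(o)}\cdot q^{\one_H(t)/s_t}.$$
Recall that $\sum_ts_t\le3k/a$. The AM--GM and Cauchy--Schwarz inequalities give
$$\prod_{t=1}^r\frac{\ell}{2s_t}\ge\Big(\frac{a^2r}{6}\Big)^r\qquad\text{and}\qquad\sum_{t\in H}\frac1{s_t}\ge\frac{|H|^2}{3k/a}\ge\frac{3ar^2}{16k}.$$
Using $\phi(o)\le r$, $a\ge8A$ and the definition~\eqref{eq:A} of $A$,
$$p_{r+1}(o)\ \ge\ \frac{ka}{n}\Big(\frac{a^2r}{12}\Big)^rq^{3ar^2/(16k)}\ \ge\ \frac kn\,A^{2r+1}r^rq^{Ar^2/k}\ \ge\ 1 .$$
This contradicts $p_{r+1}(o)<\kappa/2$.
\end{proof}

\subsubsection{Proof of main lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Assume~\eqref{eq:small}. By Lemma~\ref{lem:fail} and Markov's inequality, the elements of $O'$ with $\phi(o)>r/4$ have weight at most $392\delta\le1/4$. The other elements of $O'$ have weight at least $1/4$, and by Lemma~\ref{lem:grow} they all have $p_{r+1}(o)=1/64$. Lemma~\ref{lem:weights}(a) gives $F(p_{r+1})\ge1/512>\delta$.
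\end{proof}

\subsection{The adaptivity of \reweigh\ is $r$}\label{sec:adapt}

The points tested in iteration $t$ depend only on $y_t$, $p_t$ and fresh random bits. Each iteration is therefore one round. The vectors $y_1$ and $p_1$ do not depend on $\tau$.

All runs together perform $q\cdot n^{O(1)}$ tests. A sample of $f(R\cup e)-f(R\setminus e)$ lies in $[-nM,nM]$, and $\tau\ge M/(200k)$. By Hoeffding's inequality and a union bound, $O(n^2k^2\log q)$ samples per estimate make all tests accurate with probability at least $3/4$. This number of samples does not depend on $M$ or $\tau$. Together with Lemma~\ref{lem:rare}, this gives $\Pr[\mathcal E]\ge1/2$. The total number of queries is at most $q^c$ for an absolute constant $c\ge1$.

\subsection{Main result for \ladder}

\begin{theorem}\label{thm:upper}
For every $q\ge n$, \ladder\ is $r$-adaptive, makes at most $q^c$ queries, and has approximation factor at most $10^6A(n,k,r,q)$.
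\end{theorem}
\begin{proof}
On the event $\mathcal E$, Lemma~\ref{lem:full} gives (P1) and (P2). By Lemma~\ref{lem:main} and Lemma~\ref{lem:facts}(a), one of the three options in the last line of \reweigh\ has expected value at least $\delta\,\OPT/(4a)$. Hence $\E[F(u)]\ge\OPT/(24000a)$, which gives (P3). Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

For $Q\ge n^c$, take $q=Q^{1/c}$. It is immediate from~\eqref{eq:A} that $A(n,k,r,q)\le c\,A(n,k,r,Q)$. This proves the upper bound in Theorem~\ref{thm:main}.

\section{The Matching Lower Bound}\label{sec:lower}

As in~\cite{BS18}, we hide the optimum at the bottom of a chain of random sets, and mask large queries so that each round reveals one set of the chain.

\begin{theorem}\label{thm:lower}
Let $Q\ge n$. Every randomized $r$-adaptive algorithm with at most $Q$ queries has approximation factor at least $A(n,k,r,Q)/20$ on monotone submodular functions.
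\end{theorem}
\begin{proof}
Let $A=A(n,k,r,Q)$. We may assume $A\ge2$, and then~\eqref{eq:A} holds with equality at $A$. Set
$$b=\lfloor A/2\rfloor,\qquad s=\frac{k}{br},\qquad K=\big\lceil e\,b^2r\,Q^{2/s}\big\rceil\le4b^2r\,Q^{2br/k}.$$
Then $kbK^r\le k(2b)^{2r+1}r^rQ^{2br^2/k}\le n$. Choose a uniformly random chain
$$N=U_0\supseteq U_1\supseteq\dots\supseteq U_r\supseteq U_{r+1}$$
with $|U_t|=kbK^{r-t}$ for $1\le t\le r$ and $|U_{r+1}|=k$. Let $L_i=U_i\setminus U_{i+1}$, and for $1\le t\le r+1$ define
$$f_t(S)=\min\Big\{k,\ \ \frac{|S|}{b}+|S\cap U_t|+\sum_{i=0}^{t-1}\min\{s,|S\cap L_i|\}\Big\}.$$
The instance is $f=f_{r+1}$. It is a truncated sum of monotone submodular functions, so it is monotone submodular, and $\OPT=f(U_{r+1})=k$. The function $f_t$ depends only on $U_1,\dots,U_t$. Moreover, $f(S)=f_t(S)$ whenever $|S|\ge kb$ or $|S\cap U_t|\le s$.

Fix the random bits of the algorithm. Consider the \emph{simulated} execution in which round $t$ is answered according to $f_t$, and which is stopped from exceeding $Q$ queries or returning more than $k$ elements. Its queries in round $t$ are determined by $U_1,\dots,U_{t-1}$. Given these sets, $U_t$ is a uniformly random subset of $U_{t-1}$ of density at most $1/K$. Let $s'=\lfloor s\rfloor+1$. A query $S$ in round $t$ with $|S|<kb$ satisfies
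$$\Pr\big[|S\cap U_t|>s\big]\ \le\ \binom{kb}{s'}K^{-s'}\ \le\ \Big(\frac{e\,b^2r}{K}\Big)^{s'}\ \le\ Q^{-2}.$$
By a union bound, the real and simulated executions coincide except with probability $1/Q$.

The simulated output $\tilde S$ is determined by $U_1,\dots,U_r$, so $\E|\tilde S\cap U_{r+1}|\le k\cdot k/(kb)$. Hence
$$\E[f(\tilde S)]\le k/b+k/b+(r+1)s\le4k/b .$$
Since $b\le n\le Q$, the real output has expected value at most $4k/b+k/Q\le5k/b$. Averaging over the random bits, some fixed chain forces factor at least $b/5\ge A/20$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Matroids and General Packing Constraints}\label{sec:poly}

Under a general constraint no single threshold is appropriate for all elements. We replace the threshold by a linear program. Let $P\subseteq[0,1]^N$ be a down-closed polytope that contains every unit vector. In this section $O$ maximizes $f$ among the sets with $\one_O\in P$. The weights $\omega$ and Lemma~\ref{lem:weights} carry over unchanged.

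\begin{theorem}\label{thm:poly}
For every $r\ge1$, there is an $r$-adaptive algorithm with polynomially many queries that returns $x\in P$ with $\E[F(x)]\ge f(O)/\alpha$, where
$$\alpha=O\big(n^{1/(2r+2)}/\sqrt r+\log(r+1)\big).$$
For a matroid constraint, it returns an independent set with the same guarantee.
\end{theorem}

Cardinality constraints are matroids. By Corollary~\ref{cor:worst}, the bound is therefore optimal up to a factor $O((\log n)^{1/(2r+2)})$ and the additive term, which we have not removed.

\begin{proof}
Assume $r\le n$. Let $a=2^J$ be the smallest power of two that is at least $\max\{2,\ \ln r,\ 14n^{1/(2r+2)}/\sqrt r\}$. For $0\le j\le J$, set
$$\beta_j=\frac a{2^j},\qquad\eta_j=\frac{2^j}{32ar},\qquad K_j=\frac{a^2r}{4^j}.$$

\emph{The algorithm.} Let $y_1=0$, and let $x_1$ maximize $|x|$ over $\{x\in P:x\le a/n\}$. In round $t$, for every $j$, compute an estimate $g_{t,j}$ of the gradient of $F$ at
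$$w_{t,j}=y_t+\tfrac1{16}\min\{1,\beta_jx_t\}.$$
Let $u_{t,j}$ maximize $\langle g_{t,j},u\rangle$ over $\{u\in P:u\le K_jx_t\}$. Then update
$$y_{t+1}=y_t+\sum_j\eta_ju_{t,j},\qquad\qquad x_{t+1}=\frac{x_t}2+\sum_j2^{-j-2}u_{t,j}.$$
Return one of the following four vectors, each with probability $1/4$: the indicator of the best set of size at most one, $y_{r+1}$, $x_{r+1}/16$, or $x_t/16$ for uniform $t\le r$.

We have $x_t\in P$. Since $\sum_j\eta_j\le1/(16r)$, we also have $y_t\in P/16$ and $w_{t,j}\le1/8$. Polynomially many samples make all estimates accurate to within $\delta M/(2an)$ with probability at least $1/2$, and we condition on this. Scale $f$ so that $f(O)=1$. It suffices to show that one of the four options has expected value at least $\delta/a$. Suppose that $M$, $F(y_{r+1})$ and $\frac1r\sum_{t\le r}F(x_t/16)$ are all below $\delta/a$.

\emph{An exchange inequality.} Let $u$ maximize $\langle g,u\rangle$ over $\{u\in P:u\le v\}$, and let $D=\{o\in O:u(o)<v(o)\}$. For every $D'\subseteq D$, the point $(1-\theta)u+\theta\one_{D'}$ is feasible for small $\theta>0$. Hence
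\begin{equation}\label{eq:exch}
\textstyle\sum_{o\in D}\max\{0,g(o)\}\le\langle g,u\rangle .
\end{equation}
Applied to $x_1$, this shows that at most $|x_1|\le a$ optimal elements have $x_1(o)<a/n$. Their weight is at most $aM<\delta$.

\emph{Few optimal elements are left out.} Let $D_{t,j}=\{o\in O:u_{t,j}(o)<K_jx_t(o)\}$. By Lemma~\ref{lem:weights}(b),~\eqref{eq:exch} and the accuracy of the estimates,
\begin{equation}\label{eq:Dpoly}
\tfrac78\,\omega(D_{t,j})\le F(w_{t,j})+\langle\nabla F(w_{t,j}),u_{t,j}\rangle+\delta/a .
\end{equation}
We sum the right side over $t$, using $1/a\le2^{-j}$.

For the first term, let $d=w_{t,j}-y_t$, so that $d/\beta_j\le x_t/16$. Lemma~\ref{lem:facts} gives
$$F(w_{t,j})\le F(y_t)+F(d)\le2F(y_{r+1})+2\beta_jF(x_t/16).$$
Hence $\sum_tF(w_{t,j})\le4\delta r\,2^{-j}$.

For the second term, note that $\eta_j\le1/16$ and $\eta_jK_j\le\beta_j/16$. Thus $y_t+\eta_ju_{t,j}\le w_{t,j}$, and so
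$$F(y_t+\eta_ju_{t,j})-F(y_t)\ge\eta_j\langle\nabla F(w_{t,j}),u_{t,j}\rangle .$$
By Lemma~\ref{lem:facts}(a), the left sides sum over $t$ to at most $F(\sum_t\eta_ju_{t,j})\le2F(y_{r+1})$. The second terms of~\eqref{eq:Dpoly} therefore sum to at most $2\delta/(a\eta_j)=64\delta r\,2^{-j}$.

Altogether $\sum_t\omega(D_{t,j})\le80\delta r\,2^{-j}$. By Markov's inequality, optimal elements of total weight at least $1-f(\emptyset)-\delta-160\delta-80\delta\ge1/2$ have all three of these properties:
\begin{itemize}
\item $x_1(o)=a/n$;
\item $o\in D_{t,j}$ for at most $r$ pairs $(t,j)$;
\item $o\in D_{t,J}$ for at most $r/a$ rounds $t$.
\end{itemize}

\emph{Their weights grow.} Fix such an $o$, and let $\phi_t$ be the number of indices $j$ with $o\in D_{t,j}$. If $\phi_t\le J$, then some $j\le\phi_t$ has $o\notin D_{t,j}$, and so
$$x_{t+1}(o)\ge(a^2r/4)\,8^{-\phi_t}\,x_t(o).$$
If $\phi_t=J+1$, which happens in at most $r/a$ rounds, then $x_{t+1}(o)\ge x_t(o)/2$. This is at least the same bound divided by $r$. Multiplying over the rounds and using the choice of $a$,
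$$x_{r+1}(o)\ \ge\ \frac an\Big(\frac{a^2r}{32}\Big)^rr^{-r/a}\ \ge\ \frac an\Big(\frac{a^2r}{88}\Big)^r\ \ge\ \frac1a .$$
Lemma~\ref{lem:weights}(a) now gives $F(x_{r+1}/16)\ge1/(64a)\ge\delta/a$.

For a matroid, delete the loops and let $P$ be the matroid polytope. Randomized pipage rounding turns any $x\in P$ into an independent set $S$ with $\E[f(S)]\ge F(x)$. It applies to non-monotone submodular functions and does not query $f$~\cite{Von13}.
\end{proof}

\appendix

\section{Missing Analysis from Section~\ref{sec:intro}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
All second derivatives of $F$ are non-positive. Together with $F(0)\ge0$, this gives (a).

For (b), the point $v=u+(w-u)/\theta$ lies in the cube, and $w=(1-\theta)u+\theta v$. Concavity along $w-u$ and $F(v)\ge0$ give $F(w)\ge(1-\theta)F(u)$. Both special cases satisfy the hypothesis with $\theta=1/8$.

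For (c), as long as two coordinates $e,e'$ are fractional, take a random mean-zero step along $\one_e-\one_{e'}$ that makes one of them integral. The function $F$ is convex in this direction, so its expectation does not decrease. Round the last fractional coordinate independently. The resulting set has at most $\lceil|u|\rceil\le k$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Let $\lambda=\ln Q$ and $B=(n/\lambda)^{1/(2r+2)}/\sqrt r$. If $A=A(n,k,r,Q)>1$, then $e^x\ge x$ gives
$$n=kA^{2r+1}r^re^{Ar^2\lambda/k}\ge A^{2r+2}r^{r+2}\lambda\ge(A\sqrt r)^{2r+2}\lambda .$$
So $A\le\max\{1,B\}$ for every $k$.

Conversely, suppose $b=B/4\ge1$, and take $k=\lceil br^2\lambda\rceil\le2br^2\lambda$. Then
$$kb^{2r+1}r^re^{br^2\lambda/k}\le2er\,(b\sqrt r)^{2r+2}\lambda=2er\,n/4^{2r+2}<n .$$
Hence $k\le n$ and $A>b$. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

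\begin{proof}[Proof of Corollary~\ref{cor:const}]
If $r\ln r\ge\Lambda$ or $r^2\ln Q\ge k\Lambda$, then $A=1$. By Theorem~\ref{thm:main}, $r$ rounds then give an absolute constant factor.

Conversely, if $r$ rounds give factor $\alpha$, then $A\le20\alpha$ by Theorem~\ref{thm:lower}. Taking logarithms in~\eqref{eq:A},
$$(2r+1)\ln(20\alpha)+r\ln r+20\alpha r^2\ln Q/k\ \ge\ \Lambda .$$
Either the first two terms or the last term contribute at least $\Lambda/2$. For constant $\alpha$, this gives $r=\Omega(\Lambda/\log(2+\Lambda))$ or $r=\Omega(\sqrt{k\Lambda/\log Q})$, respectively.
\end{proof}

\end{document}
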